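\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Typicality, free energy and the limits of equipartition in general stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistical mechanics works because almost all probability is carried by a set of nearly equiprobable states. For a tossed coin, Corominas-Murtra, Hanel and Jizba related such {\em typical sets} to the R\'enyi and Tsallis entropies, the free energy and the partition function, and asked what structure survives in complex systems. We first replace their bounds on the size of these sets by the exact growth rate, for every finite irreducible Markov chain. We then drop all assumptions on the dynamics. When the typical path probability changes by a factor tending to one per step, we determine all possible limit laws for the fluctuations of the log-probability. They are exactly the mixtures of a two-parameter family generated by a biased coin. Any limit of the scaled partition function is therefore a superposition of ratios of the coin's Tsallis and Shannon entropies. From this structure we obtain sharp universal bounds on the free energy, on the gap between any two R\'enyi entropies, and on the probability of a set of nearly equiprobable paths. In particular, no process obeys an equipartition property on an extensive Tsallis scale. Finally, we identify the processes that admit a generalized equipartition property and the extensive scales on which it can hold.
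\end{abstract}

\maketitle

\section{Introduction}

The passage from microscopic to macroscopic descriptions relies on the Asymptotic Equipartition Property (AEP): long realizations of an ergodic source fall into a typical set whose members have roughly equal probabilities, and Shannon entropy measures the size of that set~\cite{CT}. Many complex systems have state spaces that do not grow exponentially, and other entropies have been proposed for them. For instance, the Tsallis entropy of order $\alpha<1$ can be extensive when the number of states grows as a power of the system size~\cite{TGS,HT,Korbel}. One would like to know whether these entropies also come with an AEP.

Corominas-Murtra, Hanel and Jizba~\cite{CHJ} approached this problem through coin tossing. They introduced R\'enyi-type and Tsallis-type typical sets, expressed them through the free energy and the partition function, and bounded their cardinalities. For $\alpha>1$ their bounds place the growth rate between the R\'enyi entropies of orders $\alpha$ and $2-\alpha$. For general dynamics they turned to the {\em compact stochastic processes} (CSP's) of Ref.~\cite{HC}, which are defined by postulating an AEP for a deformed logarithm. This leaves open which processes satisfy the postulate, whether the Tsallis logarithm can appear in it, and what form the partition function takes in general. A Tsallis version of the Shannon--McMillan--Breiman theorem has since been proposed~\cite{Trindade}. It concerns stationary ergodic sources and a bounded deformed logarithm, and does not address these questions.

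Our starting point is that a stochastic process can only break the probability of a path into pieces. This links typicality to stick breaking. De Bruijn and Erd\H{o}s~\cite{BE} proved that if a stick is broken once per step, the ratio of the longest to the shortest piece has upper limit at least $2$. Ramshaw~\cite{Ramshaw} showed that their extremal construction is optimal for a wide class of measures of unevenness. Recent work gives sharp finite-horizon bounds~\cite{Ramos} and treats sums of consecutive pieces~\cite{Korsky}. Limit laws are known for particular breaking rules, such as Kakutani's~\cite{Kakutani,Janson,MP}. Typicality calls for something different, because a process may branch arbitrarily and any set of paths of vanishing probability may be discarded. Our main result, Theorem~\ref{th:main}, characterizes the limit laws of {\em all} processes whose probability scale changes gradually. To our knowledge no such characterization was available, even for stick breaking.

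Section~\ref{sec:markov} counts the R\'enyi-type and Tsallis-type typical sets exactly. Section~\ref{sec:general} treats general processes and derives the limit laws, the partition function and the bounds on the free energy. Section~\ref{sec:csp} applies these results to CSP's, and Section~\ref{sec:end} discusses their scope. One construction and two elementary estimates are given in the appendices. Logarithms are natural, and $L=\log2$.

\section{Counting typical paths: a coin with memory}\label{sec:markov}

\subsection{R\'enyi-type and Tsallis-type typical sets}

Consider an irreducible Markov chain on a finite set, with transition matrix $P$, stationary distribution $q$ and a fixed initial state $x_0$. A transition is {\em allowed} if $P_{ij}>0$. For $\alpha>0$, $\alpha\neq1$, put $v_{ij}=P_{ij}^{\alpha-1}$ on allowed transitions, and
\begin{equation}
\mathcal Z_\alpha=\sum_{i,j}q_iP_{ij}^\alpha\,,\qquad
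\mathcal H_\alpha=\frac{\log\mathcal Z_\alpha}{1-\alpha}\,,\qquad
\mathcal H=-\sum_{i,j}q_iP_{ij}\log P_{ij}\,.
\end{equation}
For independent tosses these are the partition function, the R\'enyi entropy and the Shannon entropy of one toss. Write $\bar v=N^{-1}\sum_{k=1}^Nv_{x_{k-1}x_k}$ for the average of $v$ along an allowed path. The R\'enyi-type and Tsallis-type sets of Ref.~\cite{CHJ} then extend to
\begin{equation}
B^N_\epsilon=\{|\log\bar v-\log\mathcal Z_\alpha|\le\epsilon\}\,,\qquad
C^N_\epsilon=\{|\bar v-\mathcal Z_\alpha|\le\epsilon\}\,.
\end{equation}
The first lies between two sets of the second kind, with tolerances $\mathcal Z_\alpha(1-e^{-\epsilon})$ and $\mathcal Z_\alpha(e^\epsilon-1)$. It is thus enough to count $C^N_\epsilon$.

\subsection{The exact cardinality}

Let $T_t$ be the matrix with entries $e^{-t(v_{ij}-\mathcal Z_\alpha)}$ on allowed transitions and $0$ elsewhere. Let $e^{\psi(t)}$ be its Perron eigenvalue.

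\begin{theorem}\label{th:count}
The function $\psi$ attains its minimum $\Sigma_\alpha$ at some $t_*\in\mathbb R$. If $\epsilon_N\sqrt N\to\infty$, then $\Prob(C^N_{\epsilon_N})\to1$ and
\begin{equation}\label{eq:count}
\big|\log|C^N_{\epsilon_N}|-N\Sigma_\alpha\big|\le N|t_*|\epsilon_N+O(1)\,.
\end{equation}
One has $\Sigma_\alpha\ge\mathcal H$. For independent tosses, equality holds if and only if the nonzero probabilities take at most two distinct values. In general, $\Sigma_\alpha=\mathcal H_\alpha$ if and only if all allowed transitions have the same probability.
\end{theorem}

The derivation uses the exponential tilting of large deviation theory~\cite{DZ}. With $r$ the positive right eigenvector of $T_t$, the matrix $P^t_{ij}=e^{-\psi(t)}(T_t)_{ij}r_j/r_i$ is stochastic. Let $Q$ be any stationary chain that uses only allowed transitions, with entropy rate $\mathcal H(Q)$ and averages $\langle\cdot\rangle_Q$. Gibbs' inequality gives
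\begin{equation}\label{eq:gibbs}
0\le\langle\log(Q/P^t)\rangle_Q=\psi(t)+t\,(\langle v\rangle_Q-\mathcal Z_\alpha)-\mathcal H(Q)\,,
\end{equation}
and first-order perturbation theory gives $\psi'(t)=\mathcal Z_\alpha-\langle v\rangle_{P^t}$.

If $\langle v\rangle_Q=\mathcal Z_\alpha$ for all $Q$, then $\psi$ is constant. Otherwise $\langle v\rangle_Q-\mathcal Z_\alpha$ takes both signs, since it vanishes at $P$, which lies in the relative interior of the polytope of stationary pair distributions. Then (\ref{eq:gibbs}) shows that $\psi\to\infty$ as $|t|\to\infty$. In both cases $t_*$ exists, and $P^*=P^{t_*}$ has $\langle v\rangle_{P^*}=\mathcal Z_\alpha$ and $\mathcal H(P^*)=\Sigma_\alpha$.

Under either $P$ or $P^*$ the mean square of $\bar v-\mathcal Z_\alpha$ is $O(1/N)$, as for any finite irreducible chain. By Chebyshev's inequality, $C^N_{\epsilon_N}$ has probability tending to one under both. The $P^*$-probability of a path is
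\begin{equation}
e^{-N\Sigma_\alpha-Nt_*(\bar v-\mathcal Z_\alpha)}\;r_{x_N}/r_{x_0}\,,
\end{equation}
and summing it over $C^N_{\epsilon_N}$ yields (\ref{eq:count}).

Taking $Q=P$ in (\ref{eq:gibbs}) shows that $\Sigma_\alpha\ge\mathcal H$, with equality exactly when $P^t=P$ for some $t$. For $P_{ij}=p_j$ this says that $\log p_j+tp_j^{\alpha-1}$ does not depend on $j$. The function $y+te^{(\alpha-1)y}$ takes each value at most twice, so at most two distinct $p_j$ are possible. Any two can be fitted by a choice of $t$.

Finally, the inequalities of Gibbs and Jensen give
\begin{equation}
\Sigma_\alpha\le\langle-\log P\rangle_{P^*}\le\mathcal H_\alpha\quad(\alpha<1)\,,\qquad
\mathcal H_\alpha\le\mathcal H\le\Sigma_\alpha\quad(\alpha>1)\,.
\end{equation}
Jensen's inequality is strict unless $v$ is constant, and in that case all these quantities coincide. This proves the theorem.

For the coin, the growth rate as $\epsilon_N\to0$ is therefore exactly $\mathcal H$. This closes the gap in the bounds of Ref.~\cite{CHJ} and confirms, to leading order, the equivalence with Shannon's typical set announced there. The equivalence fails for every die with three distinct probabilities, whose R\'enyi-type sets are exponentially larger than Shannon's.

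\section{Typicality in general processes: going beyond the coin}\label{sec:general}

From now on $\eta$ is any discrete-time process for which the set $\Omega(N)$ of $N$-step paths of positive probability is finite. We assume neither stationarity nor a fixed state space. Let $\eta(N)$ be the random path, and let
\begin{equation}
I_N=-\log p(\eta(N))\,,\qquad Z_N(\beta)=\sum_{x\in\Omega(N)}p(x)^\beta=\E\,e^{(1-\beta)I_N}
\end{equation}
be its {\em surprisal} and the partition function, with $I_0=0$. With the sign convention of Ref.~\cite{CHJ}, the free energy is $F_N(\beta)=\log Z_N(\beta)=(1-\beta)H_\beta(N)$. Here $H_\beta(N)$ is the R\'enyi entropy of the path, and $H(N)=H_1(N)=\E I_N$ is its Shannon entropy.

We compare the path probabilities with a reference value $e^{-c_N}$, where $0=c_0\le c_1\le\cdots$, and put
\begin{equation}
X_N=I_N-c_N\,.
\end{equation}
The sequence $c_N$ is called {\em gradual} if $c_N\to\infty$ and $c_{N+1}-c_N\to0$. This covers power-law and stretched-exponential growth of the effective number of paths $e^{c_N}$.

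\subsection{A splitting coin}

Take a coin with probabilities $s$ and $1-s$, where $1/2\le s<1$. Its two surprisals, Shannon entropy and Tsallis entropy are
\begin{equation}
\ell_1=\log\frac1s\le\ell_2=\log\frac1{1-s}\,,\qquad h(s)=s\ell_1+(1-s)\ell_2\,,\qquad
S_\beta(s)=\frac{s^\beta+(1-s)^\beta-1}{1-\beta}\,.
\end{equation}
Fix $a\in\mathbb R$. At step $N$, toss the coin until the surprisal of the path exceeds $c_N+a$, making no toss if it already does. Record the outcomes as $\eta_N$. This is the rule of Kakutani and of Khodak's parsing code~\cite{Kakutani,Janson}, and we call it the {\em splitting coin} with label $(a,s)$.

For large $N$, $X_N-a$ is the overshoot of a random walk with steps $\ell_1$ and $\ell_2$, so it is bounded. Call the label {\em non-lattice} if $\ell_1/\ell_2$ is irrational, which excludes only countably many $s$. For such labels and $c_N\to\infty$, the renewal theorem~\cite{Feller} states that $X_N$ converges in law to the density
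\begin{equation}\label{eq:kappa}
\kappa_{a,s}(x)=\frac{s\,\mathbf 1_{[a,a+\ell_1]}(x)+(1-s)\,\mathbf 1_{[a,a+\ell_2]}(x)}{h(s)}\,.
\end{equation}
We use this definition for all labels. For the fair coin it is the uniform density on an interval of length $L$. Direct integration gives
\begin{equation}\label{eq:laplace}
\int e^{(1-\beta)x}\kappa_{a,s}(x)\,dx=e^{(1-\beta)a}\,\frac{S_\beta(s)}{h(s)}\,.
\end{equation}

\subsection{A balance inequality}

We now show that, on average over time, no process can give an observable a larger value than the best splitting coin does. For a bounded function $\phi$ of bounded support, put
\begin{equation}
K(\phi)=\sup_{a,s}\int\phi\,\kappa_{a,s}\,dx\ \ge0\,.
\end{equation}
This quantity is sublinear in $\phi$ and invariant under translations of $\phi$.

\begin{lemma}\label{lem:balance}
Let $\phi$ be measurable, with $|\phi|\le1$ and $\phi=0$ outside $[-b,b]$. For every process, every nondecreasing sequence $c_N$ with $c_0=0$, and every $M$,
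\begin{equation}\label{eq:balance}
\sum_{N=0}^{M-1}\int_{c_N}^{c_{N+1}}\E\,\phi(I_N-t)\,dt\ \le\ K(\phi)\,c_M+4b+1\,.
\end{equation}
\end{lemma}

We prove this with a potential function, in the manner of average-reward control~\cite{Puterman}. Fix $\lambda>K(\phi)$ and set
\begin{equation}
G(x)=\int_{-\infty}^x\phi(y)\,dy\,,\qquad R=b+\frac{1+2b}{\lambda}\,,\qquad V(x)=\lambda\min(x,R)-G(x)\,.
\end{equation}
We claim that a split never lowers the mean potential:
\begin{equation}\label{eq:split}
sV(x+\ell_1)+(1-s)V(x+\ell_2)\ \ge\ V(x)\qquad\text{for all }x\text{ and }s\,.
\end{equation}
The mean increment of $G$ in this split is $h(s)\int\phi\,\kappa_{x,s}$. Since $s\ell_1\le1-s$, it obeys
\begin{equation}\label{eq:small}
h(s)\Big|\int\phi\,\kappa_{x,s}\Big|\ \le\ s\ell_1+2b(1-s)\ \le\ (1-s)(1+2b)\,.
\end{equation}
There are three cases.
\begin{itemize}
\item If $x\ge b$, then (\ref{eq:split}) holds because $V$ is nondecreasing on $[b,\infty)$.
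\item If $x+\ell_2\le R$, the two sides of (\ref{eq:split}) differ by $h(s)\,(\lambda-\int\phi\,\kappa_{x,s})\ge0$.
\item If $x<b$ and $x+\ell_2>R$, the first term of $V$ gains at least $\lambda(1-s)(R-b)=(1-s)(1+2b)$. By (\ref{eq:small}) this covers the increment of $G$.
\end{itemize}

One step of the process divides the probability of each path into finitely many parts, and any such division is a succession of binary splits. Hence $\E V(I_{N+1}-t)\ge\E V(I_N-t)$ for every $t$. Moreover, $V$ is Lipschitz, with $V'\le\lambda-\phi$ almost everywhere. Therefore
\begin{equation}
\E V(X_{N+1})\ \ge\ \E V(I_N-c_{N+1})\ \ge\ \E V(X_N)+\int_{c_N}^{c_{N+1}}\big[\E\phi(I_N-t)-\lambda\big]\,dt\,.
\end{equation}
Summing over $N$ bounds the left side of (\ref{eq:balance}) by $\lambda c_M+\sup V-V(0)$. Here $\sup V-V(0)\le\lambda R+b=\lambda b+3b+1$. Letting $\lambda$ decrease to $K(\phi)\le1$ proves the lemma.

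\subsection{Limit laws and the partition function}

For a measure $\pi$ on the set of labels $\mathbb R\times[1/2,1)$, write $\kappa_\pi=\int\kappa_{a,s}\,\pi(da,ds)$.

\begin{theorem}\label{th:main}
Let $c_N$ be gradual. A probability distribution $\mu$ is the limit law of $X_N$ for some process if and only if $\mu=\kappa_\pi$ for a probability measure $\pi$.

In particular, if $e^{(\beta-1)c_N}Z_N(\beta)$ has a finite limit for all $\beta$ in an open interval containing $1$, then on that interval
\begin{equation}\label{eq:Z}
\lim_{N\to\infty}e^{(\beta-1)c_N}Z_N(\beta)=\int e^{(1-\beta)a}\,\frac{S_\beta(s)}{h(s)}\;\pi(da,ds)\,.
\end{equation}
\end{theorem}

Thus the link between the partition function and the Tsallis entropy of a coin, found in Ref.~\cite{CHJ}, has a universal counterpart. Equation~(\ref{eq:Z}) holds whatever the memory or the branching of the process.

A process with any prescribed limit $\kappa_\pi$ is constructed in Appendix~\ref{app:build}. For necessity we prove a stronger statement, which does not assume that a limit exists. Let $\mu_N$ be the law of $X_N$, and let
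\begin{equation}
\bar\mu_M=\frac1{c_M}\sum_{N=0}^{M-1}(c_{N+1}-c_N)\,\mu_N\,.
\end{equation}
Recall that {\em vague} convergence is convergence against continuous functions of compact support.

\begin{lemma}\label{lem:limit}
Let $c_N$ be gradual. For every process, each vague limit point of $\bar\mu_M$ equals $\kappa_\pi$ for some $\pi$ of mass at most one. Moreover, let $f$ be continuous and nonnegative outside a bounded interval, with $\int f\kappa_{a,s}\ge0$ for all labels. Then $\limsup_N\E f(X_N)\ge0$.
\end{lemma}

Indeed, let $\phi$ be continuous with compact support. It is uniformly continuous and $c_{N+1}-c_N\to0$, so replacing $I_N-t$ by $X_N$ in (\ref{eq:balance}) costs only $o(c_M)$. Any limit point $\bar\mu$ therefore satisfies
\begin{equation}\label{eq:dual}
\int\phi\,d\bar\mu\le K(\phi)\,.
\end{equation}

The function $(a,s)\mapsto\int\phi\,\kappa_{a,s}$ is continuous. By (\ref{eq:small}) it is $O(1/\ell_2)$ uniformly in $a$, so it tends to zero as $s\to1$. For $s$ bounded away from $1$ it vanishes when $|a|$ is large. It thus vanishes at infinity in the set of labels, which makes $\pi\mapsto\kappa_\pi$ vaguely continuous on measures of mass at most one. These measures form a compact convex set, and so their image is compact and convex too. If $\bar\mu$ lay outside the image, the Hahn--Banach theorem would supply a $\phi$ violating (\ref{eq:dual}). Hence $\bar\mu=\kappa_\pi$.

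For the second claim, choose a vaguely convergent subsequence of $\bar\mu_M$. The negative part of $f$ has compact support, so along this subsequence
\begin{equation}
\liminf\int f\,d\bar\mu_M\ \ge\ \int f\kappa_\pi\ \ge\ 0\,.
\end{equation}
The integrals on the left are weighted averages of $\E f(X_N)$, in which each fixed term has vanishing weight. The lemma follows.

If $\mu_N\to\mu$, then $\bar\mu_M\to\mu$, so $\mu=\kappa_\pi$. The mass of $\pi$ equals that of $\mu$, which is one. Finally, $e^{(\beta-1)c_N}Z_N(\beta)=\E e^{(1-\beta)X_N}$ is a moment generating function. Convergence of such functions on an open interval around the origin implies convergence in law, to a distribution with the limiting generating function~\cite{Curtiss}. Equation~(\ref{eq:Z}) now follows from (\ref{eq:laplace}).

\subsection{The residual free energy}

Exact equipartition would mean $F_N(\beta)=(1-\beta)H(N)$, so that all R\'enyi entropies coincide. The next result says how far from this a process must stay. Let $U$ be uniform on $[-1/2,1/2]$ and independent of the process. Put $\sigma(y)=\sinh(y)/y$ and
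\begin{equation}
\Gamma_\alpha(s)=\frac1{1-\alpha}\log\frac{S_\alpha(s)}{h(s)}\,,
\end{equation}
with $\sigma(0)$ and $\Gamma_1$ defined by continuity.

\begin{theorem}\label{th:free}
(a) Suppose $H(N)\to\infty$ and $H(N+1)-H(N)\to\tau\in[0,L)$. Then for every convex $f:\mathbb R\to\mathbb R$,
\begin{equation}\label{eq:convex}
\limsup_N\E f\big(I_N-H(N)+\tau U\big)\ \ge\ \E f(LU)\,.
\end{equation}
In particular,
\begin{equation}\label{eq:residual}
\limsup_N\mathrm{Var}\,I_N\ge\frac{L^2-\tau^2}{12}\,,\qquad
\limsup_N\big[F_N(\beta)-(1-\beta)H(N)\big]\ge\log\frac{\sigma((1-\beta)L/2)}{\sigma((1-\beta)\tau/2)}\,.
\end{equation}
These bounds are best possible for $\tau=0$ and for $\tau=L/k$, $k=2,3,\ldots$

(b) Let $0\le\alpha<\beta<\infty$ and suppose that $H_\alpha(N)$ is gradual. Then
\begin{equation}\label{eq:gap}
\limsup_N\big[H_\alpha(N)-H_\beta(N)\big]\ \ge\ \Delta:=\min_s\big[\Gamma_\alpha(s)-\Gamma_\beta(s)\big]\ >\ 0\,,
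\end{equation}
and $\Delta$ is best possible.
\end{theorem}

Part (a) applies to every stationary process with unbounded $H(N)$ and an entropy rate below one bit. At zero rate, the variance of the surprisal has upper limit at least $1/12$ of a squared bit.

To prove (a), note that both random variables in (\ref{eq:convex}) have mean zero. We may thus subtract an affine function from $f$ and assume $f(\pm L/2)=0$. Let $\phi=-f$ on $[-L/2,L/2]$ and $\phi=0$ elsewhere, and put $m=\int\phi$. By convexity $f\ge-\phi$ everywhere, while $\E f(LU)=-m/L$. Appendix~\ref{app:est} shows that
\begin{equation}\label{eq:Kconcave}
K(\phi)\le m/L\,.
\end{equation}
Apply Lemma~\ref{lem:balance} with $c_N=H(N)$ to a positive multiple of $\phi(\cdot+\tau/2)$. By uniform continuity, the average of $\E\phi(I_N-t+\tau/2)$ over $t\in[c_N,c_{N+1}]$ is $\E\phi(X_N+\tau U)+o(1)$. Hence $\liminf_N\E\phi(X_N+\tau U)\le m/L$, which gives (\ref{eq:convex}). The choices $f(x)=x^2$ and $f(x)=e^{(1-\beta)x}$ give (\ref{eq:residual}).

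For $\tau=0$, equality is attained by the construction of de Bruijn and Erd\H{o}s~\cite{BE}. At time $N$ its paths are numbered $j=N+1,\ldots,2N+1$ and have probabilities $\log_2(1+1/j)$. The next step splits the path $j=N+1$ into $2j$ and $2j+1$. Then $I_N=\log(jL)+o(1)$, and $\log(j/N)$ is bounded and asymptotically uniform on $[0,L]$.

For $\tau=L/k$, let the first step create groups $j=0,\ldots,k-1$, each of probability $1/k$. Group $j$ consists of $\lceil n2^{j/k}\rceil$ equiprobable paths. At each later step, toss a fair coin on all paths of one group, taking the groups in cyclic order. Each such step adds $L/k$ to the entropy. Up to $O(1/n)$, the variable $I_N-H(N)$ is uniform on $k$ points with spacing $L/k$. The bounds are therefore approached as $n\to\infty$.

For (b), observe from (\ref{eq:laplace}) that $e^{\Gamma_\alpha(s)}$ is the power mean of order $1-\alpha$ of $e^x$ under $\kappa_{0,s}$. So $\Gamma_\alpha(s)$ is strictly decreasing in $\alpha$. As $s\to1$, for $\alpha>0$ and $\alpha\ne1$,
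\begin{equation}
\Gamma_\alpha(s)=\ell_2\,\mathbf 1_{\{\alpha<1\}}+\frac{\log\ell_2}{\alpha-1}+O(1)\,.
\end{equation}
By monotonicity, $\Gamma_\alpha-\Gamma_\beta\to\infty$ for all $0\le\alpha<\beta$. The minimum $\Delta$ is thus attained and positive.

Now let $u_\alpha(x)=\int_0^xe^{(1-\alpha)y}dy$, which increases with $x$ and does not increase with $\alpha$. Take
\begin{equation}
f(x)=u_\alpha(x)-u_\beta(x+\Delta)\,.
\end{equation}
As $x\to\pm\infty$, this function tends either to $+\infty$ or to the positive constant $|(1-\alpha)^{-1}-(1-\beta)^{-1}|$. By (\ref{eq:laplace}) and the definition of $\Delta$,
\begin{equation}
\int f\kappa_{a,s}=u_\alpha(a+\Gamma_\alpha)-u_\beta(a+\Gamma_\beta+\Delta)\ \ge\ u_\alpha(a+\Gamma_\alpha)-u_\beta(a+\Gamma_\alpha)\ \ge\ 0\,.
\end{equation}
With $c_N=H_\alpha(N)$ we have $\E f(X_N)=-u_\beta(H_\beta(N)-H_\alpha(N)+\Delta)$, and Lemma~\ref{lem:limit} gives (\ref{eq:gap}).

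Conversely, a non-lattice splitting coin with any gradual $c_N$ has $H_\gamma(N)-c_N\to a+\Gamma_\gamma(s)$ for every $\gamma\ge0$. Non-lattice values of $s$ are dense, so $\Delta$ cannot be increased.

In passing, (\ref{eq:Kconcave}) shows that each $\kappa_{a,s}$, once centred, gives a convex function a mean of at least $\E f(LU)$. The minimum in (\ref{eq:gap}) is therefore at $s=1/2$ whenever $\alpha\le1\le\beta$. Taking $\alpha=0$ and $\beta\to\infty$ recovers the classical bound $\limsup|\Omega(N)|\max p\ge1/\log2$ of Ref.~\cite{BE}. The case $\alpha=0$ with one split per step is the setting of Refs.~\cite{BE,Ramshaw}, and we claim no novelty for it.

\section{Entropy and typicality: which compact scales exist?}\label{sec:csp}

\subsection{Basics}

Let $\Lambda$ be a twice differentiable, strictly increasing and strictly concave function on $[1,\infty)$ with $\Lambda(1)=0$. Let $g$ be positive and strictly increasing. The pair $(\Lambda,g)$ is a {\em compact scale} of $\eta$~\cite{HC,CHJ} if
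\begin{equation}\label{eq:csp}
\frac{\Lambda(1/p(\eta(N)))}{g(N)}\to1\quad\text{in probability.}
\end{equation}
The typical set $A^N_\epsilon$ consists of the paths for which this ratio lies in $[1-\epsilon,1+\epsilon]$. The associated entropy is $S_\Lambda(N)=\E\Lambda(1/p(\eta(N)))$.

Throughout we require $g\to\infty$, since for bounded $\Lambda$ condition (\ref{eq:csp}) holds trivially whenever $p(\eta(N))\to0$. We call $g$ {\em regular} if $g(N+1)/g(N)\to1$. Every extensive $g$ is regular.

\subsection{Typical sets on the Tsallis scale}

We first determine how much probability a set of nearly equiprobable paths can carry.

\begin{theorem}\label{th:window}
Let $c_N$ be gradual and $w_N\to w>0$. If $w<L$, every process satisfies
\begin{equation}\label{eq:window}
\liminf_N\Prob(0\le X_N\le w_N)\ \le\ \Theta(w):=\frac{w}{h(e^{-w})}\ <\ 1\,,
\end{equation}
and for some process this probability converges to $\Theta(w)$. If $w\ge L$, it converges to one for some process.
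\end{theorem}

Appendix~\ref{app:est} shows that the indicator of an interval of length $w<L$ has $K=\Theta(w)$. Fix a small $\delta>0$. For large $N$ and $t\in[c_N,c_{N+1}]$, the event in (\ref{eq:window}) implies $I_N-t\in[-\delta,w+\delta]$. Lemma~\ref{lem:balance} bounds the lower limit by $\Theta(w+2\delta)$, and we let $\delta\to0$. The extremal processes are those that Theorem~\ref{th:main} provides for $\kappa_{0,e^{-w}}$ and $\kappa_{0,1/2}$.

Now take the Tsallis logarithm $\Lambda(z)=\ln_\alpha z=(z^{1-\alpha}-1)/(1-\alpha)$ with $0<\alpha<1$, for which $S_\Lambda$ is the Tsallis entropy of the path. For regular $g$ and $0<\epsilon<1$, the set $A^N_\epsilon$ is a window as in Theorem~\ref{th:window}, with
\begin{equation}
c_N=\frac{\log[1+(1-\alpha)(1-\epsilon)g(N)]}{1-\alpha}\quad(N\ge1)\,,\qquad
w=\frac1{1-\alpha}\log\frac{1+\epsilon}{1-\epsilon}\,.
\end{equation}
Consequently, a process with $\Prob(A^N_\epsilon)\to1$ exists if and only if
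\begin{equation}
\epsilon\ \ge\ \tanh\frac{(1-\alpha)\log2}{2}\,.
\end{equation}
Below this threshold the largest possible value of $\liminf\Prob(A^N_\epsilon)$ is exactly $\Theta(w)$. It tends to zero like $1/\log(1/\epsilon)$ as $\epsilon\to0$. Reference~\cite{CHJ} remarks that the Tsallis case would need an additional convergence condition. We see that no condition on the process can produce (\ref{eq:csp}) on an extensive Tsallis scale.

\subsection{Admissible scales and admissible processes}

Recall that $\Lambda$ is {\em slowly varying} if $\Lambda(\lambda z)/\Lambda(z)\to1$ as $z\to\infty$ for every $\lambda>0$. For monotone $\Lambda$ it suffices to check $\lambda=2$. Reference~\cite{CHJ} states that (\ref{eq:csp}) implies slow variation. Some hypothesis is needed for this, because the fair coin has the compact scale $(\ln_\alpha,\ln_\alpha2^N)$. Regularity of $g$ is enough.

\begin{theorem}\label{th:scales}
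(a) Let $g$ be regular. Then $(\Lambda,g)$ is a compact scale of some process if and only if $\Lambda$ is unbounded and slowly varying.

(b) A process has a compact scale if and only if $p(\eta(N))\to0$ almost surely. The scale can then be chosen so that $S_\Lambda(N)/g(N)\to1$.
\end{theorem}

For (a), let $\Lambda$ be unbounded and slowly varying, and put $W_N=\Lambda^{-1}(g(N))$. The process that has tossed $\lfloor\log_2W_N\rfloor$ fair coins by time $N$ has $W_N/2<1/p\le W_N$, so it satisfies (\ref{eq:csp}).

Conversely, assume (\ref{eq:csp}), which forces $\Lambda$ to be unbounded. If $\Lambda$ is not slowly varying, there are $\gamma>0$ and $z_j\to\infty$ with $\Lambda(2z_j)\ge(1+\gamma)\Lambda(z_j)$. Concavity then gives
\begin{equation}\label{eq:slope}
\Lambda'(z)\ge\gamma\Lambda(z_j)/z_j\qquad\text{for }z\le z_j\,.
\end{equation}
Let $N_j\le M_j$ be the first times at which $g$ reaches $\Lambda(z_j/3)$ and $\Lambda(z_j/2)$. By regularity and (\ref{eq:csp}), the values of $\Lambda(1/p)$ at these times differ from the two levels by $o(\Lambda(z_j))$ in probability. By (\ref{eq:slope}), $z_jp(\eta(N_j))\to3$ and $z_jp(\eta(M_j))\to2$ in probability. So the conditional probability of $\eta(M_j)$ given $\eta(N_j)$ tends to $2/3$.

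However, a path has at most one continuation whose conditional probability lies in $(1/2,3/4)$. Such a continuation therefore occurs with probability at most $3/4$, a contradiction.

For (b), condition (\ref{eq:csp}) gives $p(\eta(N))\to0$ in probability, and hence almost surely by monotonicity. For the converse, choose $1<\xi_1<\xi_2<\cdots$ tending to infinity so slowly that $\Prob(1/p\ge\xi_N)\to1$. Put $\xi'_N=\max(\xi_N,N|\Omega(N)|)$. Since $\E(1/p)=|\Omega(N)|$, we have $\Prob(1/p>\xi'_N)\le1/N$.

Starting from $y_1=1$, choose $y_{k+1}\ge2y_k$ larger than $\xi'_N$ for each of the finitely many $N$ with $\xi_N-1<y_k$. Define
\begin{equation}
\Lambda(z)=\sum_{k\ge1}\frac{z-1}{z-1+y_k}\,,\qquad g(N)=\Lambda(\xi_N)\,.
\end{equation}
This $\Lambda$ is smooth, strictly increasing and strictly concave. Summing two geometric series shows that it differs by at most $2$ from $n(z)=\#\{k:y_k\le z-1\}$, so $g\to\infty$. By construction $n(\xi'_N)\le n(\xi_N)+1$. Hence $\Lambda(\xi'_N)\le g(N)+5$, and (\ref{eq:csp}) follows. Finally, Jensen's inequality gives
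\begin{equation}
\Prob(1/p\ge\xi_N)\,g(N)\ \le\ S_\Lambda(N)\ \le\ \Lambda(|\Omega(N)|)\ \le\ g(N)+5\,,
\end{equation}
which completes the proof.

\section{Discussion and Conclusions}\label{sec:end}

For Markov chains, the R\'enyi-type and Tsallis-type typical sets have an explicit growth rate, and it equals the R\'enyi entropy only in the equiprobable case. For general processes, the existence of a generalized typical set turns out to be automatic: by Theorem~\ref{th:scales}, it fails only when a single infinite path has positive probability. This proves the suggestion of Ref.~\cite{HC} that typicality is generic. It also shows that the physical content lies in how fine the scale can be made.

For gradual growth, Theorem~\ref{th:main} settles the latter question at the level of limit laws. The attainable fluctuations are exactly the mixtures of splitting coins, and equipartition can be achieved up to a factor of two and no better. The Tsallis entropy of a coin is the building block of every limiting partition function, although the Tsallis logarithm provides no extensive AEP.

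The scope of these statements should be kept in mind. They use the fact that the law of $N$ steps is a marginal of the law of $N+1$ steps, so they do not constrain ensembles defined separately for each system size. They do not prevent the Tsallis entropy from being extensive. The upper and lower limits cannot be interchanged, since halving a most probable path at each step gives exact equipartition whenever the number of paths is a power of two. Our extremal processes are not stationary, and the best constants for stationary processes remain open. So does the classification of limit laws under exponential growth, for which Lemma~\ref{lem:balance} still gives a necessary condition.

\appendix

\section{Realizing every mixture}\label{app:build}

Let $\mu=\kappa_\pi$ with $\pi$ a probability measure. Write $\|\cdot\|$ for the total variation distance and $d$ for the Prokhorov metric, which metrizes convergence in law and is at most $\|\cdot\|$.

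The density $\kappa_{a,s}$ depends continuously on its label in $L^1$, and non-lattice labels are dense. So there are probability measures $\pi_k$, each supported on finitely many non-lattice labels, with $\kappa_{\pi_k}\to\mu$. By inserting convex combinations of consecutive terms we may also assume $\|\pi_{k+1}-\pi_k\|\to0$.

Give each path a label, which its continuations inherit, and let each path follow the splitting rule of its label. Labels are deterministic functions of the paths and add no surprisal. Suppose that after some time the labels are never changed, and let $\tilde\pi$ be their distribution. Then the largest path probability tends to zero. Applying the renewal theorem to each of the finitely many paths present at that time shows that $\mu_N\to\kappa_{\tilde\pi}$.

Start from any non-lattice label and change the labels at times $N_1<N_2<\cdots$. Let $\tilde\pi_k$ be the label distribution after the $k$-th change. Given the construction before that change, choose $N_k$ so large that two conditions hold.
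\begin{enumerate}
\item If no further change were made, we would have $d(\mu_N,\kappa_{\tilde\pi_{k-1}})\le1/k$ for all $N\ge N_k$.
\item We can reach $\|\tilde\pi_k-\pi_k\|\le1/k$ by relabelling paths of total probability $\delta_k\le\|\tilde\pi_{k-1}-\pi_k\|$.
\end{enumerate}
The second condition holds once all paths are small enough. Indeed, we move paths from over-represented to under-represented labels, never removing more than the excess. The remaining error for each label is bounded by the largest path probability times the number of labels involved.

For $N_k\le N\le N_{k+1}$, the process agrees with the unchanged one except on the continuations of the relabelled paths. Therefore
\begin{equation}
d(\mu_N,\kappa_{\tilde\pi_{k-1}})\le\frac1k+\delta_k\,,\qquad
\delta_k\le\frac1{k-1}+\|\pi_{k-1}-\pi_k\|\to0\,.
\end{equation}
Since $\kappa_{\tilde\pi_k}\to\mu$, we conclude that $\mu_N\to\mu$.

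\section{Two estimates for the splitting coin}\label{app:est}

{\em Concave observables.} We prove (\ref{eq:Kconcave}). A concave function vanishing at both ends of an interval is a positive superposition of tent functions on that interval, with weight $-\phi''$. It is therefore enough to treat a tent with base $L$ and area $m$.

Among sets of length $\ell_1\le L$, the largest area lies over a superlevel set of the tent. The two remaining triangles fit together into a similar tent with base $r=L-\ell_1=\log2s$. Every interval of length $\ell_1$ thus carries area at most $m(1-r^2/L^2)$, and
\begin{equation}
h(s)\int\phi\,\kappa_{a,s}\ \le\ sm\Big(1-\frac{r^2}{L^2}\Big)+(1-s)m\ =\ m\Big(1-\frac{sr^2}{L^2}\Big)\,.
\end{equation}
This is at most $mh(s)/L$ provided that $D(r)\le r^2/L$ on $[0,L)$, where
\begin{equation}
D(r)=\frac{L-h(s)}{s}=r+(2e^{-r}-1)\log(2-e^r)\,.
\end{equation}
Differentiating, we find
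\begin{equation}
D'(r)=-2e^{-r}\log(2-e^r)\ge0\,,\qquad D'''(r)=D'(r)+\frac{4(e^r-1)}{(2-e^r)^2}\ge0\,.
\end{equation}
Since $D(0)=D'(0)=0$, the ratio $D(r)/r^2=\int_0^1(1-y)D''(yr)\,dy$ is nondecreasing. Its limit as $r\to L$ is $1/L$, as required.

{\em Windows.} Let $0<w<L$. The density $\kappa_{a,s}$ vanishes to the left of $a$ and is nonincreasing to the right. Among intervals of length $w$, it therefore gives the largest mass to $[a,a+w]$. As $\ell_2\ge L>w$, that mass is
\begin{equation}
\frac{s\min(w,\ell_1)+(1-s)w}{h(s)}\,.
\end{equation}
For $s\le e^{-w}$ this equals $w/h(s)$, which increases with $s$. For $s\ge e^{-w}$ it equals
\begin{equation}
1-\frac{1-w/\ell_2}{1+\rho(s)}\,,\qquad\rho(s)=\frac{\ell_1/(1-s)}{\ell_2/s}\,.
\end{equation}
Here $\ell_2$ increases with $s$, while $\rho$ decreases because $-\log(1-y)/y$ is increasing in $y$. So the mass is less than one and decreases with $s$. The maximum is at $s=e^{-w}$, where it equals $\Theta(w)$.

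\begin{thebibliography}{99}

\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed. (Wiley, 2006).

\bibitem{TGS} C. Tsallis, M. Gell-Mann and Y. Sato, Proc. Natl. Acad. Sci. USA {\bf 102}, 15377 (2005).

\bibitem{HT} R. Hanel and S. Thurner, EPL {\bf 96}, 50003 (2011).

\bibitem{Korbel} J. Korbel, {\em Foundations of entropy in complex systems}, arXiv:2606.16312 (2026).

\bibitem{CHJ} B. Corominas-Murtra, R. Hanel and P. Jizba, {\em Typicality, entropy and the generalization of statistical mechanics}, Eur. Phys. J. B {\bf 97} (2024), arXiv:2409.06537.

\bibitem{HC} R. Hanel and B. Corominas-Murtra, {\em The typical set and entropy in stochastic systems with arbitrary phase space growth}, Entropy {\bf 25} (2023), arXiv:2109.01475.

\bibitem{Trindade} M. A. S. Trindade, {\em Information-theoretic structure for the Tsallis q-entropy in statistical physics}, arXiv:2603.23257 (2026).

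\bibitem{BE} N. G. de Bruijn and P. Erd\H{o}s, {\em Sequences of points on a circle}, Proc. Kon. Ned. Akad. Wetensch. {\bf 52}, 14 (1949).

\bibitem{Ramshaw} L. Ramshaw, {\em On the gap structure of sequences of points on a circle}, Indag. Math. {\bf 40}, 527 (1978).

\bibitem{Ramos} A. F. Ramos, D. B. Hulak and R. J. G. B. de Queiroz, {\em Optimal finite interval discrepancy via binary refinement}, arXiv:2608.08431 (2026).

\bibitem{Korsky} S. Korsky, {\em A resolution of the de Bruijn--Erd\H{o}s consecutive-gap problem}, arXiv:2609.07196 (2026).

\bibitem{Kakutani} S. Kakutani, in {\em Measure Theory, Oberwolfach 1975}, Lecture Notes in Mathematics {\bf 541}, 369 (Springer, 1976).

\bibitem{Janson} S. Janson, {\em Renewal theory in analysis of tries and strings}, arXiv:0912.2174 (2009).

\bibitem{MP} P. Maillard and E. Paquette, {\em Choices and intervals}, arXiv:1402.3931 (2014).

\bibitem{DZ} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Sec. 3.1.

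\bibitem{Feller} W. Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Ch. XI.

\bibitem{Puterman} M. L. Puterman, {\em Markov Decision Processes} (Wiley, 1994), Ch. 8.

\bibitem{Curtiss} J. H. Curtiss, Ann. Math. Statist. {\bf 13}, 430 (1942).

\end{thebibliography}

\end{document}
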